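\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\theoremstyle{plain}
\newtheorem{ass}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\one}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\widehat}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\tr}{tr}

\title{On the oracle inequalities for the coefficients\\ of a self-exciting jump-diffusion: a proof by moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a scalar diffusion whose jumps are triggered by a Hawkes process and which is sampled at high frequency over a long period. Amorino, Dion-Blanc, Gloter and Lemler proved oracle inequalities for two penalized least squares estimators in this model. One estimates the volatility $\sigma^2$. The other estimates $g=\sigma^2+a^2f$, where $a$ is the jump coefficient and $f$ is the conditional mean of the intensity. Their arguments use chaining, Berbee's coupling, a truncation of the noise and Talagrand's inequality. We prove both results without these tools. For $\sigma^2$, one variance computation in the largest model is enough. For $g$, we expand an even power of the norm of a sum of random vectors. The resulting bounds have smaller remainders, hold for every positive penalty constant, and need one assumption fewer on the sampling step.

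\medskip
\noindent Jump diffusion, Hawkes process, Model selection, Oracle inequality, Moment method\\
AMS: 62G05, 60G55
\end{abstract}

\section{Introduction}

This paper is about the process
\begin{equation}\label{eq:model}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+a(X_{t^-})\sum_{j=1}^M dN^{(j)}_t ,
\end{equation}
in which a Brownian motion $W$ and an independent Hawkes process $N=(N^{(1)},\dots,N^{(M)})$ act together. Dion, Lemler and L\"ocherbach \cite{DLL} proved its ergodicity and exponential mixing, and Dion and Lemler \cite{DL} estimated its drift. Amorino, Dion-Blanc, Gloter and Lemler \cite{ADGL} then turned to $\sigma$ and $a$. Their main results are two oracle inequalities, \cite[Theorems 3.5 and 4.3]{ADGL}. Our aim is to give a simpler proof of both.

\subsection{Motivation and state of the art}

Equation \eqref{eq:model} describes a continuous signal disturbed by shocks that come in clusters. Examples are a membrane potential receiving spikes \cite{DL} and a price exposed to contagion \cite{ACL}. The estimation of its stationary density is studied in \cite{ADGL2}.

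Penalized least squares estimation of the coefficients of a continuous diffusion was developed by Comte, Genon-Catalot and Rozenholc \cite{CGCR}, following the work of Baraud, Comte and Viennet \cite{BCV} on dependent regression. When jumps are present, large increments must be discarded in order to see the volatility, as in \cite{MR}. If they are kept, one estimates the sum of the volatility and a jump term. Schmisser \cite{Sch19} treats both problems for L\'evy jumps.

With Hawkes jumps the second problem is harder, because the intensity is random and unobserved. The regression noise is then no longer a martingale difference, and it is unbounded. In \cite{ADGL} it is cut into blocks, the blocks are replaced by independent copies, the copies are truncated, and Talagrand's inequality is applied. Each step creates an error that has to be estimated. For the volatility, \cite{ADGL} adapts a chaining argument from \cite{Sch12}. We know of no other proof of either theorem.

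\subsection{Main contribution}

Let $n$ be the number of increments, $\Delta$ the sampling step, and $T=n\Delta$. As usual in model selection, the task is to control the norm $\chi$ of the vector of noise coefficients in a model of dimension $D$. We use two observations.

For the volatility, $\E[\chi^2]\le CD/n$. All admissible models have $D\le Cn\Delta$, so this is $O(\Delta)$ even in the largest one. The jumps already leave a larger remainder in the oracle inequality. Hence no deviation bound is needed.

For $g$, the penalty of \cite{ADGL} is proportional to $D^{1+2\varepsilon}/T$. We show that
\[
\E[\chi^{2p}]\le C_p\,(D/T)^p\qquad\text{for every integer }p\ge1 .
\]
Thanks to the spare factor $D^{2\varepsilon}$, one large value of $p$ allows us to sum over the models. To get the moment bound, we group the data by time intervals of length about one and treat all the basis functions together as a single vector, whose length is at most $C\sqrt D$ at every point. We then expand the $2p$-th power. The squared increments never have to be split into Brownian and jump parts for this purpose.

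Several ingredients are classical. The least squares reduction in Section \ref{sec:common} is that of \cite{BCV,CGCR,ADGL}. Polynomial moments were used for small collections of models by Baraud \cite{Bar}. Lemma \ref{lem:sum} is a vector version of the moment bounds for mixing sequences of Yokoyama \cite{Yok}, proved with the decoupling estimate of Yoshihara \cite{Yos}; see \cite{DSW} for related bounds in Hilbert spaces. The comparison of norms, which \cite{ADGL} quotes from \cite{DL}, is proved here by the matrix Chernoff method \cite{AW,Tro}.

No result of \cite{ADGL} is used. Like that paper, we start from the exponential mixing of the process. Beyond this we need only basic stochastic calculus, the inequalities of Hoeffding and Golden--Thompson, and the positivity of the transition density of a scalar diffusion. Neither moments of $X$ nor bounds on its invariant density are required.

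\subsection{Plan of the paper}

Section \ref{sec:framework} sets out the framework. The results on $\sigma^2$ are stated in Section \ref{sec:vol} and those on $g$ in Section \ref{sec:g}. After a short discussion in Section \ref{sec:discussion}, they are proved in Section \ref{sec:proofs}. Appendix \ref{sec:appendix} contains the short-time estimates and the comparison of norms.

\section{Framework and Assumptions}\label{sec:framework}

\subsection{The Hawkes process}

Fix positive numbers $\alpha$, $\zeta_i$ and $c_{ij}$, for $1\le i,j\le M$. The counting processes $N^{(i)}$ have no common jumps and have intensities $\lambda^{(i)}_{t^-}$, where
\begin{equation}\label{eq:lambda}
d\lambda^{(i)}_t=-\alpha(\lambda^{(i)}_t-\zeta_i)\,dt+\sum_{j=1}^M c_{ij}\,dN^{(j)}_t .
\end{equation}
Set $Z_t=(X_t,\lambda_t)$. The Brownian motion is independent of $(Z_0,N)$, and $Z$ is a Markov process for the filtration $(\cF_t)$ generated by $Z_0$, $W$ and $N$. We write
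\[
\ell_t=\sum_{j=1}^M\lambda_t^{(j)},\qquad L_t=1+\ell_t,\qquad K_{t,s}=\sum_{j=1}^M\big(N^{(j)}_{t+s}-N^{(j)}_t\big).
\]

\subsection{Model Assumptions}

The data are $x_i=X_{t_i}$, where $0=t_0<\dots<t_n$. Put $\delta_i=x_{i+1}-x_i$, $\Delta_i=t_{i+1}-t_i$, $\Delta=\max_i\Delta_i$ and $T=n\Delta$. As in \cite{ADGL}, we suppose throughout that, for some $c_1>0$ and as $n\to\infty$,
\begin{equation}\label{eq:sampling}
c_1\Delta\le\Delta_i\le\Delta,\qquad \Delta\to0,\qquad \log n=o(\sqrt T).
\end{equation}

\begin{ass}[Coefficients]\label{ass:X}
The functions $b,\sigma,a$ are Lipschitz, $|a|\le a_1$ and $0<\sigma^2\le\sigma_1^2$.
\end{ass}

\begin{ass}[Kernels]\label{ass:H}
The spectral radius $r_H$ of $H=(c_{ij}/\alpha)_{i,j}$ satisfies $r_H<1$.
\end{ass}

Estimation takes place on a compact interval $A$. We abbreviate $\one_i=\one_A(x_i)$, $K_i=K_{t_i,\Delta_i}$ and $\E_i=\E[\,\cdot\mid\cF_{t_i}]$.

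The letters $c,C$ denote positive constants. They may depend on the process, on $A$, on the constants in the assumptions, on the tuning parameters and on the order of a moment, but not on $n$, on $i$ or on the approximation space. We take $n$ large, so that $\Delta\le1$ and $T\ge8$. The risks being finite, the remaining values of $n$ are covered by enlarging $C$. With $J=\lceil1/\Delta\rceil$ we then have
\begin{equation}\label{eq:J}
J\Delta\le2,\qquad c_1\le t_{i+J}-t_i\le2 .
\end{equation}

\subsection{Ergodicity and moments}

\begin{ass}\label{ass:mix}
The process $Z$ is stationary with marginal law $\pi$, and its transition kernels satisfy, for some $C_0,\theta>0$ and all $s\ge0$,
\[
\int\|P_s(z,\cdot)-\pi\|_{TV}\,\pi(dz)\le C_0e^{-\theta s}.
\]
\end{ass}

This is the framework of \cite[Sections 1.2 and 2.3]{ADGL}. There, Assumptions \ref{ass:X} and \ref{ass:H} are supplemented by smoothness of $b$ and $\sigma$, a dissipativity condition on $b$ and the invertibility of $H$. The existence of $\pi$ and the mixing bound are then quoted from \cite{DLL}, and $Z_0$ is given the law $\pi$. We have no other use for the supplementary conditions, so we record only their consequence.

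Suppose that $U_1,\dots,U_k$ are functions of the path of $Z$ on $k$ successive time intervals, separated by gaps of length at least $s$. The Markov property and induction on $k$ give
\begin{equation}\label{eq:TV}
\big\|\mathrm{Law}(U_1,\dots,U_k)-\mathrm{Law}(U_1)\otimes\dots\otimes\mathrm{Law}(U_k)\big\|_{TV}\le kC_0e^{-\theta s}.
\end{equation}
Mixing will be used only in this form. The following routine estimates are proved in the Appendix.

\begin{lemma}\label{lem:moments}
Under Assumptions \ref{ass:X}--\ref{ass:mix}, the following hold for every integer $p\ge1$.
\begin{enumerate}
\item $\E[L_0^p]<\infty$.
\item For $s\le2$, we have $|\ell_{t+s}-\ell_t|\le C(sL_t+K_{t,s})$ and $\E[K_{t,s}^p\mid\cF_t]\le CsL_t^p$.
\item There are variables $w_i\ge0$ with $\E_i[w_i^p]\le C\Delta^{p/2}$ such that
\[
\delta_i^*:=\one_i\sup_{t_i\le s\le t_{i+1}}|X_s-x_i|\le C(w_i+K_i).
\]
In particular $\E_i[(\delta_i^*)^p]\le C\Delta L_{t_i}^p$ if $p\ge2$.
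\end{enumerate}
\end{lemma}

We write $\|u\|^2=\int_Au^2(x)\,dx$ and $\|u\|_{\pi^X}^2=\E[u^2(X_0)\one_A(X_0)]$. For $v,v'\in\R^n$, let $\langle v,v'\rangle_n=n^{-1}\sum_{i=0}^{n-1}v_iv'_i\one_i$ and $\|v\|_n^2=\langle v,v\rangle_n$. A function $u$ is identified with the vector $(u(x_i))_i$, so that $\E\|u\|_n^2=\|u\|^2_{\pi^X}$ when $u$ is deterministic.

\section{Estimation procedure of the volatility function}\label{sec:vol}

\subsection{Non-adaptive estimator}

Fix $\beta\in(\frac14,\frac12)$ and a bounded measurable function $\varphi$ which equals $1$ on $[-1,1]$ and $0$ outside $(-2,2)$. The responses are the truncated squared increments
\[
Y_i^\sigma=\one_i\,\frac{\delta_i^2}{\Delta_i}\,\varphi\big(\delta_i/\Delta_i^\beta\big).
\]
With the standard Gaussian variables $G_i=(W_{t_{i+1}}-W_{t_i})/\sqrt{\Delta_i}$, we define a noise $\eta_i^\sigma$ and a remainder $r_i^\sigma$ by
\begin{equation}\label{eq:decsigma}
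Y_i^\sigma=\one_i\sigma^2(x_i)+r_i^\sigma+\eta_i^\sigma,\qquad \eta_i^\sigma=\one_i\sigma^2(x_i)(G_i^2-1).
\end{equation}

\begin{lemma}\label{lem:rsigma}
Under Assumptions \ref{ass:X}--\ref{ass:mix}, $\E[(r_i^\sigma)^2]\le C\Delta^{4\beta-1}$.
\end{lemma}

Let $(\cS_m)_{m\in\cM_n}$ be linear subspaces of $L^2(A)$, of dimensions $D_m\ge1$. Their elements are extended by zero outside $A$.

\begin{ass}[Subspaces]\label{ass:S}
There are constants $\phi$ and $\Sigma$, independent of $n$, such that:
\begin{enumerate}
\item $\sup_Au^2\le\phi\max(D_m,D_{m'})\|u\|^2$ for all $m,m'\in\cM_n$ and $u\in\cS_m+\cS_{m'}$;
\item one member $\widetilde\cS_n$ of the collection, of dimension $N_n$, contains all the others;
\item $\sum_{m\in\cM_n}D_m^{-2}\le\Sigma$.
\end{enumerate}
\end{ass}

\begin{ass}[Dimension]\label{ass:dim}
$N_n=O(T/\log^2n)$.
\end{ass}

The dimension hypothesis of \cite{ADGL}, their Assumption 5, is formulated for three collections: trigonometric polynomials [T], dyadic wavelet spaces [W], and dyadic piecewise polynomials of degree at most $r_{\max}$ [DP]. All three satisfy Assumption \ref{ass:S}. Indeed, each of their spaces obeys $\sup_Au^2\le CD_m\|u\|^2$; see \cite[Sections 2.2 and 2.3]{CGCR}. The collections [T] and [W] are increasing chains, which gives the three items. The collection [DP] is a union of $r_{\max}+1$ chains, and the sum of two of its spaces lies in the space of degree $r_{\max}$ on the finer of the two partitions, whose dimension is at most $(r_{\max}+1)\max(D_m,D_{m'})$.

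For [DP] and [W], Assumption \ref{ass:dim} is the condition of \cite{ADGL}. For [T] it is weaker than theirs, which asks for $N_n=O(\sqrt T/\log n)$ and $N_n^3\le n$. It has the following consequence.

\begin{lemma}\label{lem:norm}
Under Assumptions \ref{ass:X}--\ref{ass:dim}, there is a constant $\rho$ such that the event
\[
\Omega_n=\big\{\|u\|^2\le\rho\|u\|_n^2\ \text{ for all }u\in\widetilde\cS_n\big\}
\]
satisfies $\P(\Omega_n^c)\le Cn^{-6}$.
\end{lemma}

Both lemmas are proved in the Appendix. Let $\w\sigma^2_m$ be a minimizer of $\|Y^\sigma-u\|_n^2$ over $u\in\cS_m$.

\begin{proposition}\label{prop:sigma}
Under Assumptions \ref{ass:X}--\ref{ass:dim}, for every $m\in\cM_n$,
\[
\E\|\w\sigma_m^2-\sigma^2\|_n^2\le3\inf_{u\in\cS_m}\|u-\sigma^2\|^2_{\pi^X}+\frac{CD_m}n+C\Delta^{4\beta-1}.
\]
\end{proposition}

\subsection{Adaptation procedure}

Let $\w m_\sigma$ minimize $\|Y^\sigma-\w\sigma_m^2\|_n^2+\pen_\sigma(m)$ over $\cM_n$, where $\pen_\sigma(m)=\kappa_1D_m/n$.

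\begin{theorem}\label{th:sigma}
Under Assumptions \ref{ass:X}--\ref{ass:dim}, for every $\kappa_1>0$,
\[
\E\|\w\sigma^2_{\w m_\sigma}-\sigma^2\|_n^2\le\inf_{m\in\cM_n}\Big\{3\inf_{u\in\cS_m}\|u-\sigma^2\|^2_{\pi^X}+4\pen_\sigma(m)\Big\}+C\Delta^{4\beta-1}.
\]
\end{theorem}

This gives \cite[Theorem 3.5]{ADGL} with leading constant $4$, and without its two further remainders, of orders $\Delta^{4\beta-3/2}/n^2$ and $1/n$.

\begin{remark}
Two points concern the reading of \cite{ADGL}. First, their Assumption 5 is not listed in the statement of their Theorem 3.5, but the proof invokes it, both for the comparison of norms and in the chaining step. We therefore count it among the hypotheses. Second, they print the squared increment divided by $\Delta$, whereas we divide by $\Delta_i$. The two agree on a regular grid. On an irregular grid, $\Delta_i$ is the normalization for which their regression identities hold.
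\end{remark}

\section{Estimation procedure for both coefficients}\label{sec:g}

We now keep all the increments. The responses and the target are
\[
Y_i^g=\one_i\,\frac{\delta_i^2}{\Delta_i},\qquad g(x)=\sigma^2(x)+a^2(x)f(x),\qquad f(x)=\E[\ell_0\mid X_0=x].
\]
We take as noise the response minus its conditional mean given the design point:
\begin{equation}\label{eq:decg}
Y_i^g=\one_ig(x_i)+r_i^g+\eta_i^g,\qquad \eta_i^g=Y_i^g-\E[Y_i^g\mid x_i].
\end{equation}
The remainder then involves only a conditional mean, and It\^o's formula bounds it directly (see the Appendix).

\begin{lemma}\label{lem:rg}
Under Assumptions \ref{ass:X}--\ref{ass:mix}, $\E[(r_i^g)^2]\le C\Delta$.
\end{lemma}

\subsection{Non-adaptive estimator}

Let $\w g_m$ be a minimizer of $\|Y^g-u\|_n^2$ over $u\in\cS_m$.

\begin{proposition}\label{prop:g}
Under Assumptions \ref{ass:X}--\ref{ass:dim}, for every $m\in\cM_n$,
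\[
\E\|\w g_m-g\|_n^2\le3\inf_{u\in\cS_m}\|u-g\|^2_{\pi^X}+\frac{CD_m}{n\Delta}+C\Delta .
\]
\end{proposition}

The variance term in \cite[Proposition 4.2]{ADGL} carries an additional factor $D_m^{2\varepsilon}$, which is thus unnecessary.

\subsection{Adaptation procedure}

Let $\w m_g$ minimize $\|Y^g-\w g_m\|_n^2+\pen_g(m)$ over $\cM_n$, where $\pen_g(m)=\kappa_2D_m^{1+2\varepsilon}/(n\Delta)$.

\begin{theorem}\label{th:g}
Under Assumptions \ref{ass:X}--\ref{ass:dim}, for every $\kappa_2>0$ and $\varepsilon>0$,
\[
\E\|\w g_{\w m_g}-g\|_n^2\le\inf_{m\in\cM_n}\Big\{3\inf_{u\in\cS_m}\|u-g\|^2_{\pi^X}+4\pen_g(m)\Big\}+C\Delta+\frac C{n\Delta}.
\]
\end{theorem}

This gives \cite[Theorem 4.3]{ADGL}, again with leading constant $4$. The remainder $\Delta^{1-\tilde\varepsilon}$ of that theorem becomes $\Delta$, and its term $n^{-2}\Delta^{-3/2}$ disappears. Their Assumption 6, namely $n^\epsilon\log n=o(\sqrt{n\Delta})$ for some $\epsilon>0$, is not needed.

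\section{Discussion}\label{sec:discussion}

The authors of \cite{ADGL} already point out, when computing rates, that $\Delta^{4\beta-1}$ dominates the variance of the volatility estimator. Our proof of Theorem \ref{th:sigma} applies this fact to the largest model. The shortcut is specific to the setting with jumps. For a continuous diffusion the remainder is of order $\Delta^2$ \cite{CGCR} and cannot absorb the variance.

The proof of Theorem \ref{th:g} uses $\varepsilon>0$, as does the statement in \cite{ADGL}. It does not cover the linear penalty used in their simulations. It also uses that the number of models grows polynomially with the dimension, as it does for [T], [DP] and [W]. The exponent $2$ in Assumption \ref{ass:S}.3 could be replaced by any fixed number.

\section{Proofs}\label{sec:proofs}

We first reduce all four risk bounds to a bound on the noise. We then treat $\sigma^2$ and $g$ in turn.

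\subsection{A bound common to both estimators}\label{sec:common}

Let $(Y,h,r,\eta)$ stand for $(Y^\sigma,\sigma^2,r^\sigma,\eta^\sigma)$ or for $(Y^g,g,r^g,\eta^g)$. For $S=\cS_m+\cS_{m'}$, let $\Phi_S$ be the column vector formed by an orthonormal basis of $(S,\|\cdot\|)$, and let $|\cdot|$ be the Euclidean norm. As in \cite{BM}, Assumption \ref{ass:S}.1 gives
\begin{equation}\label{eq:Phi}
|\Phi_S(x)|^2=\sup_{u\in S,\ \|u\|\le1}u^2(x)\le\phi\max(D_m,D_{m'}).
\end{equation}
The size of the noise in $S$ is
\[
\chi(S)=\sup_{u\in S,\ \|u\|\le1}\langle\eta,u\rangle_n=\Big|\frac1n\sum_{i=0}^{n-1}\eta_i\Phi_S(x_i)\Big| .
\]

\begin{lemma}\label{lem:basic}
Let $\cM\subset\cM_n$ and $\pen:\cM\to[0,\infty)$. Let $(\w m,\w h)$ minimize $\|Y-u\|_n^2+\pen(m)$ over $m\in\cM$ and $u\in\cS_m$. Then, for every $m\in\cM$,
\[
\E\|\w h-h\|_n^2\le3\inf_{u\in\cS_m}\|u-h\|_{\pi^X}^2+4\pen(m)+16\,\E\|r\|_n^2+2\,\E[R_m]+\frac Cn,
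\]
where $R_m=\max_{m'\in\cM}\big(8\rho\,\chi^2(\cS_m+\cS_{m'})-\pen(m)-\pen(m')\big)_+$.
\end{lemma}

\begin{proof}
Fix $u\in\cS_m$ and write $\chi=\chi(\cS_m+\cS_{\w m})$. By minimality,
\[
\|\w h-h\|_n^2\le\|u-h\|_n^2+2\langle r+\eta,\w h-u\rangle_n+\pen(m)-\pen(\w m).
\]
On $\Omega_n$, the cross term is at most
\[
2\big(\|r\|_n+\sqrt\rho\,\chi\big)\|\w h-u\|_n\le8\|r\|_n^2+8\rho\chi^2+\tfrac12\|\w h-h\|_n^2+\tfrac12\|u-h\|_n^2 .
\]
After rearranging, we get
\[
\one_{\Omega_n}\|\w h-h\|_n^2\le3\|u-h\|_n^2+4\pen(m)+16\|r\|_n^2+2R_m .
\]
On $\Omega_n^c$ we use $\|\w h\|_n\le\|Y\|_n$, which holds because $\w h$ is an orthogonal projection of $Y$. Lemma \ref{lem:moments} gives $\E[Y_i^4+h^4(x_i)]\le C\Delta^{-4}\le Cn^4$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:norm},
\[
\E\big[\one_{\Omega_n^c}\|\w h-h\|_n^2\big]\le Cn^2\,\P(\Omega_n^c)^{1/2}\le C/n .\qedhere
\]
\end{proof}

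\subsection{Proof of the results on the volatility}

\begin{proof}[Proof of Proposition \ref{prop:sigma} and Theorem \ref{th:sigma}]
The vectors $\eta^\sigma_i\Phi_{\cS_m}(x_i)$ are martingale differences, so \eqref{eq:Phi} yields
\[
\E[\chi^2(\cS_m)]=\frac1{n^2}\sum_{i=0}^{n-1}\E\big[(\eta_i^\sigma)^2|\Phi_{\cS_m}(x_i)|^2\big]\le\frac{2\sigma_1^4\phi D_m}n .
\]
We apply Lemma \ref{lem:basic}, together with Lemma \ref{lem:rsigma} and the inequalities $1/n\le\Delta\le\Delta^{4\beta-1}$. The choice $\cM=\{m\}$, $\pen=0$ proves the proposition. For the theorem, take $\cM=\cM_n$ and $\pen=\pen_\sigma$. Every space $\cS_m+\cS_{m'}$ lies in $\widetilde\cS_n$. Therefore, by Assumption \ref{ass:dim},
\[
\E[R_m]\le8\rho\,\E[\chi^2(\widetilde\cS_n)]\le CN_n/n\le C\Delta .\qedhere
\]
\end{proof}

\subsection{Proof of the results on $g$}

We begin with a moment bound whose constant does not depend on the dimension.

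\begin{lemma}\label{lem:sum}
Let $0\le s_0<\dots<s_q$ satisfy $s_{k+1}-s_k\ge c_1$. For $0\le k<q$, let $\xi_k$ be a centered random vector in a Euclidean space, which is a function of $(Z_s)_{s_k\le s\le s_{k+1}}$. Let $p\ge1$ be an integer and suppose that $\E|\xi_k|^{4p}\le\mu^{4p}$ for all $k$. Then
\[
\E\Big|\sum_{k=0}^{q-1}\xi_k\Big|^{2p}\le Cq^p\mu^{2p},
\]
where $C$ depends only on $p$, $c_1$, $C_0$ and $\theta$.
\end{lemma}

\begin{proof}
The left side is the sum of $\E[F]$ over all tuples $(k_1,\dots,k_{2p})$, where
\[
F=\langle\xi_{k_1},\xi_{k_2}\rangle\cdots\langle\xi_{k_{2p-1}},\xi_{k_{2p}}\rangle .
\]
Let $d=\max_j\min_{l\ne j}|k_j-k_l|$ be the distance from the most isolated index $k_j$ to the others. We claim that
\begin{equation}\label{eq:F}
|\E[F]|\le C\mu^{2p}e^{-\theta c_1d/2}.
\end{equation}
For $d=0$ this is H\"older's inequality. For $d\ge1$, form three groups: the vectors with index below $k_j$, the vector $\xi_{k_j}$, and the vectors with index above $k_j$. Let $P$ be their joint law and $Q$ the product of their three laws. The groups are separated in time by at least $c_1(d-1)$, so $\|P-Q\|_{TV}\le Ce^{-\theta c_1d}$ by \eqref{eq:TV}. Since $F$ is linear in the centered vector $\xi_{k_j}$, we have $\int F\,dQ=0$. Under either law, H\"older's inequality bounds the mean of $F^2$ by $\mu^{4p}$. Hence
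\[
|\E[F]|=\Big|\int F\,d(P-Q)\Big|\le\Big(\int F^2\,d(P+Q)\Big)^{1/2}\|P-Q\|_{TV}^{1/2},
\]
and \eqref{eq:F} follows.

Next we count the tuples with a given $d$. Sort the indices, and cut the list wherever two neighbours differ by more than $d$. No piece is a singleton, so there are at most $p$ pieces. The tuple is determined by the sorting permutation, the positions of the cuts, the first index of each piece, and the gaps inside the pieces. This leaves at most $(2p)!\,2^{2p}q^p(d+1)^{2p}$ tuples. Multiply by \eqref{eq:F} and sum over $d\ge0$.
\end{proof}

\begin{lemma}\label{lem:chi}
Let $\eta=\eta^g$, $S=\cS_m+\cS_{m'}$ and $D=\max(D_m,D_{m'})$. For every integer $p\ge1$,
\[
\E[\chi^{2p}(S)]\le C(D/T)^p .
\]
\end{lemma}

\begin{proof}
Divide $\{0,\dots,n-1\}$ into the $q=\lceil n/J\rceil\le2T$ blocks $I_k=\{i<n:kJ\le i<(k+1)J\}$, and set
\[
\xi_k=\Delta\sum_{i\in I_k}\eta_i\Phi_S(x_i),\qquad\text{so that}\qquad\chi(S)=\frac1T\Big|\sum_{k=0}^{q-1}\xi_k\Big| .
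\]
These vectors are centered because $\E[\eta_i\mid x_i]=0$. By \eqref{eq:Phi} and Lemma \ref{lem:moments}.3,
\[
|\xi_k|\le\sqrt{\phi D}\sum_{i\in I_k}\Delta|\eta_i|\le C\sqrt D\sum_{i\in I_k}\Big(w_i^2+\Delta\,\E[L_{t_i}^2\mid x_i]+K_i^2\Big).
\]
The first two summands have $L^{4p}$ norm at most $C\Delta$, and there are at most $2/\Delta$ of each. For the third, \eqref{eq:J} gives $\sum_{i\in I_k}K_i^2\le K_{t_{kJ},2}^2$, which is bounded in $L^{4p}$ by Lemma \ref{lem:moments}. Thus Lemma \ref{lem:sum} applies with $\mu=C\sqrt D$, with $s_k=t_{kJ}$ for $k<q$, and with $s_q=s_{q-1}+2$. It gives $\E[\chi^{2p}(S)]\le CT^{-2p}(TD)^p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:g} and Theorem \ref{th:g}]
We apply Lemma \ref{lem:basic}, together with Lemma \ref{lem:rg}. The proposition follows from the choice $\cM=\{m\}$, $\pen=0$ and from Lemma \ref{lem:chi} with $p=1$.

For the theorem, take $\cM=\cM_n$ and $\pen=\pen_g$, and fix an integer $p$ with $2\varepsilon(p-1)\ge3$. With $D=\max(D_m,D_{m'})$ we have $\pen(m)+\pen(m')\ge\kappa_2D^{1+2\varepsilon}/T$. Since $(y-z)_+\le y^p/z^{p-1}$ for $y\ge0$ and $z>0$, Lemma \ref{lem:chi} gives
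\[
\E\big(8\rho\,\chi^2(\cS_m+\cS_{m'})-\pen(m)-\pen(m')\big)_+\le\frac{C(D/T)^p}{(D^{1+2\varepsilon}/T)^{p-1}}=\frac{CD^{1-2\varepsilon(p-1)}}T\le\frac C{TD_{m'}^2}.
\]
Summing over $m'$ yields $\E[R_m]\le C\Sigma/T$, which completes the proof.
\end{proof}

\appendix
\section{Appendix}\label{sec:appendix}

\subsection{Proof of Lemma \ref{lem:moments}}

\emph{Point 1.} By the Perron--Frobenius theorem, there is a vector $v$ with positive entries such that $v^\top H=r_Hv^\top$. The process $U=v^\top\lambda$ is comparable to $\ell$, and it increases by $\alpha r_Hv_j$ when $N^{(j)}$ jumps. For $p\ge2$, the generator of $\lambda$ maps $U^p$ to
\[
-\alpha pU^{p-1}(U-v^\top\zeta)+\sum_j\lambda^{(j)}\big[(U+\alpha r_Hv_j)^p-U^p\big]\le-\alpha p(1-r_H)U^p+C(1+U^{p-1}),
\]
which is at most $C-cU^p$. Dynkin's formula, after localization, gives $c\,\E[\int_0^tU_s^p\,ds\mid Z_0]\le U_0^p+Ct$. By stationarity, for every $R>0$,
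\[
\E[U_0^p\wedge R]=\E\Big[\frac1t\int_0^t(U_s^p\wedge R)\,ds\Big]\le\E\Big[\frac{U_0^p/t+C}c\wedge R\Big].
\]
Letting $t\to\infty$ and then $R\to\infty$ shows that $\E[U_0^p]\le C/c$.

\emph{Point 2.} The first inequality follows by solving the linear equation \eqref{eq:lambda}. It implies $\ell_{t+s}\le C(L_t+K_{t,s})$. The compensation formula and Young's inequality then give
\[
\E[K_{t,s}^p\mid\cF_t]\le C\int_0^s\E\big[(1+K_{t,y}^{p-1})(L_t+K_{t,y})\mid\cF_t\big]dy\le CsL_t^p+C\int_0^s\E[K_{t,y}^p\mid\cF_t]\,dy .
\]
The same computation applies to the bounded process $K_{t,\cdot}\wedge R$, for any integer $R$. Apply Gronwall's lemma to that process and let $R\to\infty$.

\emph{Point 3.} Put $w_i=\Delta+\sup_{t_i\le s\le t_{i+1}}|\int_{t_i}^s\sigma(X_y)\,dW_y|$. The bound on its moments is the Burkholder--Davis--Gundy inequality. If $x_i\in A$, then $|b(X_y)|\le C(1+|X_y-x_i|)$, and so
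\[
|X_s-x_i|\le Cw_i+a_1K_i+C\int_{t_i}^s|X_y-x_i|\,dy,\qquad t_i\le s\le t_{i+1}.
\]
Gronwall's lemma gives the bound on $\delta_i^*$, and Point 2 gives its moments. \qed

\subsection{Proof of Lemma \ref{lem:rsigma}}

We work on $\{x_i\in A\}$, where $r_i^\sigma=Y_i^\sigma-\sigma^2(x_i)G_i^2$. Because of the truncation, $|r_i^\sigma|\le C\Delta^{2\beta-1}+\sigma_1^2G_i^2$. The event $\{K_i\ge1\}$ is independent of $G_i$ and has probability at most $C\Delta$. Its contribution to $\E[(r_i^\sigma)^2]$ is therefore at most $C\Delta^{4\beta-1}$.

On $\{K_i=0\}$, the process $X$ coincides on $[t_i,t_{i+1}]$ with the solution of
\begin{equation}\label{eq:X0}
dX^0_s=b(X^0_s)\,ds+\sigma(X_s^0)\,dW_s
\end{equation}
started from $x_i$ at time $t_i$. The proof of Lemma \ref{lem:moments}.3, with no jump term, gives $\E_i\sup_{t_i\le s\le t_{i+1}}|X^0_s-x_i|^p\le C\Delta^{p/2}$. Set $\bar\delta_i=(X^0_{t_{i+1}}-x_i)/\sqrt{\Delta_i}$. Then $\E_i|\bar\delta_i|^p\le C$ for every $p$. Moreover,
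\[
\sqrt{\Delta_i}\,\big(\bar\delta_i-\sigma(x_i)G_i\big)=\int_{t_i}^{t_{i+1}}b(X_s^0)\,ds+\int_{t_i}^{t_{i+1}}\big(\sigma(X^0_s)-\sigma(x_i)\big)dW_s,
\]
so that $\E_i|\bar\delta_i-\sigma(x_i)G_i|^4\le C\Delta^2$. Since $|1-\varphi(y)|\le C|y|^p$, we have on $\{K_i=0\}$
\[
|r_i^\sigma|\le|\bar\delta_i-\sigma(x_i)G_i|\,|\bar\delta_i+\sigma(x_i)G_i|+C\Delta^{p(1/2-\beta)}|\bar\delta_i|^{p+2}.
\]
If $p(1-2\beta)\ge1$, the right side has second moment at most $C\Delta\le C\Delta^{4\beta-1}$. \qed

\subsection{Proof of Lemma \ref{lem:norm}}

Write $\Phi=\Phi_{\widetilde\cS_n}$ and $B=\phi N_n$, so that $|\Phi|^2\le B$ by \eqref{eq:Phi}. Symmetric matrices are compared in the positive semidefinite order. Choose a compact set $\cK$ with $\pi(\cK)\ge3/4$.

\emph{Step 1: a lower bound in mean.} The solution of \eqref{eq:X0} is a regular diffusion on $\R$. Such a diffusion has a transition density with respect to its speed measure which is continuous and strictly positive on $(0,\infty)\times\R^2$; see \cite[Section 4.11]{IM} and \cite[Theorem V.50.11]{RW}. Here the speed measure has a continuous positive Lebesgue density.

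Start $Z$ from $z\in\cK$. The event that $N$ does not jump before time $2$ is independent of $W$, and its probability is at least $\exp(-2\ell_0-2\sum_j\zeta_j)\ge c$. On this event $X$ solves \eqref{eq:X0}. (This way of bounding the law of $X_s$ from below is noted in \cite{DLL}.) By compactness, there is $p_0>0$ such that the law of $X_s$ dominates $p_0\one_A(x)\,dx$ for all $z\in\cK$ and $s\in[c_1,2]$. As the basis is orthonormal,
\begin{equation}\label{eq:minor}
\E\big[\Phi(X_s)\Phi(X_s)^\top\mid Z_0=z\big]\succeq p_0\one_\cK(z)I,\qquad c_1\le s\le2 .
\end{equation}

\emph{Step 2: a supermartingale.} Let $q=\lfloor n/J\rfloor-1$. Since $T\ge8$, we have $Jq\ge n/2$ and $q\ge T/4$. Fix $j\in\{0,\dots,J-1\}$. For $0\le k\le q$, put $\tau_k=t_{j+kJ}$ and
\[
\Gamma_k=\frac1B\sum_{l=1}^k\Phi(X_{\tau_l})\Phi(X_{\tau_l})^\top,\qquad V_k=\sum_{l=0}^{k-1}\one_\cK(Z_{\tau_l}).
\]
The Golden--Thompson inequality states that $\tr e^{P+Q}\le\tr(e^Pe^Q)$ for symmetric matrices $P,Q$. Also, $e^{-Q}\preceq I-Q/2$ if $0\preceq Q\preceq I$. Combining these facts with \eqref{eq:J} and \eqref{eq:minor}, we obtain
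\[
\E\big[\tr e^{-\Gamma_{k+1}}\mid\cF_{\tau_k}\big]\le\Big(1-\frac{p_0}{2B}\one_\cK(Z_{\tau_k})\Big)\tr e^{-\Gamma_k}.
\]
So $e^{p_0V_k/(2B)}\tr e^{-\Gamma_k}$ is a supermartingale with initial value $N_n$. Let $\mathcal E_j$ be the event that $\Gamma_q$ has an eigenvalue below $p_0q/(16B)$. Markov's inequality gives
\[
\P(\mathcal E_j,\ V_q\ge q/4)\le N_ne^{-p_0q/(16B)} .
\]

\emph{Step 3: visits to $\cK$.} Let $d=\lfloor\sqrt q\rfloor$, and split $\{0,\dots,q-1\}$ into its residue classes modulo $d$. Each class has at least $d$ elements. If $V_q<q/4$, then the average of $\one_\cK(Z_{\tau_l})$ over some class is below $1/4$. For independent variables of mean at least $3/4$, Hoeffding's inequality bounds the probability of this by $e^{-d/2}$ for each class. Hence \eqref{eq:TV} gives
\[
\P(V_q<q/4)\le de^{-d/2}+qC_0e^{-\theta c_1d}.
\]

Now $q/B\ge c\log^2n$ by Assumption \ref{ass:dim}, and $d/\log n\to\infty$ by \eqref{eq:sampling}. The numbers $J,N_n,q,d$ are $O(n)$. Steps 2 and 3 therefore show that $\P(\bigcup_j\mathcal E_j)\le Cn^{-6}$. Outside this union, we add the contributions of the $J$ disjoint subgrids and find, for all $u\in\widetilde\cS_n$,
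\[
n\|u\|_n^2\ge J\,\frac{p_0q}{16}\,\|u\|^2\ge\frac{p_0n}{32}\,\|u\|^2 .
\]
The lemma holds with $\rho=32/p_0$. \qed

\subsection{Proof of Lemma \ref{lem:rg}}

We work on $\{x_i\in A\}$ and apply It\^o's formula to $(X_s-x_i)^2$. By Lemma \ref{lem:moments}, the local martingales involved are martingales. Thus
\[
\E_i[Y_i^g]=\frac1{\Delta_i}\int_{t_i}^{t_{i+1}}\E_i\Big[2(X_s-x_i)\big(b(X_s)+a(X_s)\ell_s\big)+\sigma^2(X_s)+a^2(X_s)\ell_s\Big]ds .
\]
The functions $\sigma^2$ and $a^2$ are bounded and Lipschitz. So the expression in brackets differs from $\sigma^2(x_i)+a^2(x_i)\ell_{t_i}$ by at most
\[
C\delta_i^*(1+\delta_i^*+\ell_s)+C|\ell_s-\ell_{t_i}| .
\]
Lemma \ref{lem:moments} gives $\E_i[(\delta_i^*)^2]\le C\Delta L_{t_i}^2$, $\E_i[\ell_s^2]\le CL_{t_i}^2$ and $\E_i|\ell_s-\ell_{t_i}|\le C\Delta L_{t_i}$. By the Cauchy--Schwarz inequality,
\[
\big|\E_i[Y_i^g]-\sigma^2(x_i)-a^2(x_i)\ell_{t_i}\big|\le C\sqrt\Delta\,L_{t_i}^2 .
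\]
By stationarity, $\E[\ell_{t_i}\mid x_i]=f(x_i)$. Conditioning on $x_i$ therefore gives $|r_i^g|\le C\sqrt\Delta\,\E[L_{t_i}^2\mid x_i]$, and so $\E[(r_i^g)^2]\le C\Delta\,\E[L_0^4]$. \qed

\begin{thebibliography}{99}

\bibitem{AW} R. Ahlswede and A. Winter. Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory} 48 (2002), 569--579.

\bibitem{ACL} Y. A\"it-Sahalia, J. Cacho-Diaz and R. J. A. Laeven. Modeling financial contagion using mutually exciting jump processes. \emph{J. Financial Econ.} 117 (2015), 585--606.

\bibitem{ADGL} C. Amorino, C. Dion-Blanc, A. Gloter and S. Lemler. On the nonparametric inference of coefficients of self-exciting jump-diffusion. \emph{Electron. J. Stat.} 16 (2022). Numbering follows arXiv:2011.12387.

\bibitem{ADGL2} C. Amorino, C. Dion-Blanc, A. Gloter and S. Lemler. Nonparametric estimation of the stationary density for Hawkes-diffusion systems with known and unknown intensity. arXiv:2412.08386.

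\bibitem{Bar} Y. Baraud. Model selection for regression on a fixed design. \emph{Probab. Theory Related Fields} 117 (2000), 467--493.

\bibitem{BCV} Y. Baraud, F. Comte and G. Viennet. Adaptive estimation in autoregression or $\beta$-mixing regression via model selection. \emph{Ann. Statist.} 29 (2001), 839--875.

\bibitem{BM} L. Birg\'e and P. Massart. Minimum contrast estimators on sieves: exponential bounds and rates of convergence. \emph{Bernoulli} 4 (1998), 329--375.

\bibitem{CGCR} F. Comte, V. Genon-Catalot and Y. Rozenholc. Penalized nonparametric mean square estimation of the coefficients of diffusion processes. \emph{Bernoulli} 13 (2007), 514--543.

\bibitem{DSW} H. Dehling, O. Sh. Sharipov and M. Wendler. Bootstrap for dependent Hilbert space-valued random variables with application to von Mises statistics. arXiv:1312.3870.

\bibitem{DL} C. Dion and S. Lemler. Nonparametric drift estimation for diffusions with jumps driven by a Hawkes process. \emph{Stat. Inference Stoch. Process.} 23 (2020), 489--515.

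\bibitem{DLL} C. Dion, S. Lemler and E. L\"ocherbach. Exponential ergodicity for diffusions with jumps driven by a Hawkes process. \emph{Theory Probab. Math. Statist.} 102 (2020), 97--115.

\bibitem{IM} K. It\^o and H. P. McKean. \emph{Diffusion Processes and their Sample Paths}. Springer, 1965.

\bibitem{MR} C. Mancini and R. Ren\`o. Threshold estimation of Markov models with jumps and interest rate modeling. \emph{J. Econometrics} 160 (2011), 77--92.

\bibitem{RW} L. C. G. Rogers and D. Williams. \emph{Diffusions, Markov Processes and Martingales}, Vol. 2, 2nd ed. Cambridge University Press, 2000.

\bibitem{Sch12} E. Schmisser. Non-parametric estimation of the diffusion coefficient from noisy data. \emph{Stat. Inference Stoch. Process.} 15 (2012), 193--223.

\bibitem{Sch19} E. Schmisser. Non parametric estimation of the diffusion coefficients of a diffusion with jumps. \emph{Stochastic Process. Appl.} 129 (2019), 5364--5405.

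\bibitem{Tro} J. A. Tropp. User-friendly tail bounds for matrix martingales. ACM Report 2011-01, California Institute of Technology, 2011.

\bibitem{Yok} R. Yokoyama. Moment bounds for stationary mixing sequences. \emph{Z. Wahrsch. Verw. Gebiete} 52 (1980), 45--57.

\bibitem{Yos} K. Yoshihara. Limiting behavior of $U$-statistics for stationary, absolutely regular processes. \emph{Z. Wahrsch. Verw. Gebiete} 35 (1976), 237--252.

\end{thebibliography}

\end{document}
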